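\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,xcolor}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0.0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}
\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\der}{\mathrm{D}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[A polynomial F\'ary theorem]{A polynomial version of the higher-dimensional F\'ary theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adiprasito and Pat\'akov\'a proved that a simplicial complex which embeds piecewise linearly in a manifold is a subcomplex of a triangulation of it. We determine, for spheres of dimension $d\ge5$, when this triangulation can always be chosen of polynomial size: for $k$-dimensional complexes, this is the case if and only if $2d\ge 3k+3$.
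\end{abstract}

\maketitle

By F\'ary's theorem \cite{Fary}, the edges of a planar graph never have to be bent. Simplices of higher dimension sometimes do \cite{BS92}. Adiprasito and Pat\'akov\'a found what survives if the ambient space may adapt to the complex:

\begin{thm}[\cite{AP}]\label{t:AP}
A finite simplicial complex $X$ that embeds piecewise linearly in a PL manifold $M$ is a subcomplex of some triangulation of $M$.
\end{thm}

For $2$-complexes in $S^4$ this appears earlier in \cite{AN21}. Neither proof says how large the triangulation is. So how large must it be?

Let the \defn{size} of a complex be its number of simplices, and let $X$ be a $k$-complex of size $n$ that embeds in $S^d$. If $d>2k$, a cyclic polytope gives a polynomial bound (see \cite{Ber22} for related constructions with bounded degrees). If $d=2k\ge6$, Freedman and Krushkal \cite{FK14} show that a subdivision of $X$ of size $\exp(O(n^{4+\varepsilon}))$ embeds linearly, and that exponential size can be necessary. An argument that starts from a linear embedding of a subdivision of $X$ therefore starts from an exponentially large complex. Nevertheless:

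\begin{thm}[Polynomial F\'ary theorem]\label{t:main}
Let $2d\ge 3k+3$. There is a constant $C=C(d)$ such that every simplicial complex $X$ of dimension at most $k$ and size $n\ge2$ that embeds topologically in $S^d$ is a subcomplex of a PL triangulation of $S^d$ of size at most $n^C$.
\end{thm}

The inequality describes the metastable range of Haefliger and Weber \cite{Web67}. It cannot be weakened:

\begin{thm}\label{t:lower}
Let $d\ge5$ and $2d<3k+3$. There is $c>0$ such that for all large $n$, some complex of dimension at most $k$ and size at most $n$ embeds piecewise linearly in $S^d$, but lies in no PL triangulation of $S^d$ of size less than $2^{cn}$.
\end{thm}

We do not treat the non-metastable cases with $d\le4$, and we do not optimize $C$. On the way we obtain an effective form of Theorem~\ref{t:AP} for all closed manifolds and all codimensions.

\begin{thm}\label{t:linear}
If a subdivision of $X$ is a subcomplex of a triangulation of size $N$ of a closed PL $d$-manifold $M$, then $X$ is a subcomplex of a triangulation of $M$ of size $O(N)$.
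\end{thm}

All complexes are finite, all triangulations of manifolds are PL, and implied constants depend only on $d$. For PL topology we refer to \cite{RS72}.

The obstacle found by Freedman and Krushkal is that $X$ can force linking numbers of exponential size. They produce these with mapping telescopes, and we use telescopes to absorb them.

\begin{ex}\label{ex:Phi}
Let $C_0$ be the boundary of a square $\square$. Attach an annulus with boundary $C_0\sqcup C_1$. For $i=1,\dots,L$ attach a M\"obius band with boundary $C_i$ and core $C_{i+1}$, and finally cone off $C_{L+1}$. We use the standard triangulation of the annulus and one fixed triangulation of the M\"obius band, so that the $C_i$ are disjoint induced $4$-cycles. The resulting complex $\Phi$ has size $O(L)$. Sending all vertices outside $C_0$ to the center defines a PL map $\Phi\to\square$ with collapsible fibers. But the $2$-chain bounded by $C_0$ covers the last disk $2^L$ times, so one crossing with this disk counts as $2^L$ crossings with $\square$.
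\end{ex}

We insert copies of $\Phi$ in $X$, map the result cheaply to $\R^d$, repair the image, and contract it back to $X$. The contraction keeps the triangulation small, although it may destroy every linear realization.

To keep count, call a complex \defn{small} if its size is at most $n^{O(1)}$. Cell complexes have convex cells, and are realized in a Euclidean space of bounded dimension, linearly on their barycentric subdivisions. A semialgebraic set in such a space is \defn{small} if it is described by $n^{O(1)}$ polynomials of degree $n^{O(1)}$, with arbitrary real coefficients. A map is small if its graph is. We need the following known facts.

\begin{lemma}\label{l:tools}\leavevmode
\begin{enumerate}
\item A set defined from small sets by a first-order formula of bounded length is small.
\item A small compact set has a small semialgebraic triangulation in which $n^{O(1)}$ given small closed subsets are subcomplexes. For PL data the triangulation can be chosen linear.
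\item A small continuous function $r$ on a compact set $A$ has a small continuous extension with the same maximum and minimum.
\item Semialgebraically homeomorphic compact polyhedra are PL homeomorphic. Hence, by coning, a semialgebraic triangulation of a cell complex in which all cells are subcomplexes is PL homeomorphic to it, cell by cell.
\end{enumerate}
\end{lemma}

For (i) and (ii) see \cite[Chapters 5, 11, 14]{BPR}, and for (iv) see \cite{SY84}. For (iii) use Hausdorff's formula $\min_{a\in A}\big(r(a)+|x-a|/\dist(x,A)-1\big)$.

We use \defn{general position} in the following form. Suppose each point of a semialgebraic set $A$ imposes, semialgebraically, $r$ independent affine conditions on a parameter. Then for a generic parameter the points whose conditions hold form a set of dimension at most $\dim A-r$.

\section{The proof}

\subsection{Blocks \& contractions}
We write $\der$ for derived subdivision. Let $K$ be a simplicial complex. A \defn{$K$-filtration} of a polyhedron $P$ is a cover by subpolyhedra $P_\sigma$, $\sigma\in K$, with $P_\sigma\cap P_\tau=P_{\sigma\cap\tau}$ and $P_\emptyset=\emptyset$. Take a triangulation $T$ of $P$ in which all $P_\sigma$ are subcomplexes. Assigning to each simplex the least $\sigma$ such that $P_\sigma$ contains it gives a simplicial map $\kappa\colon\der T\to\der K$.

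The \defn{dual cone} $\beta^*$ of a nonempty simplex $\beta\in\der K$ consists of the points whose barycentric coordinates attain their maximum at every vertex of $\beta$. We call $P[\beta]=\kappa^{-1}(\beta^*)$ a \defn{block}. Blocks are subcomplexes of a second derived subdivision of $T$, they decrease as $\beta$ increases, and $\dim P[\beta]\le\dim P-\dim\beta$.

\begin{lemma}\label{l:blocks}
Let $P_\sigma=\pi^{-1}(\sigma)$ for a PL map $\pi\colon P\to K$ with contractible fibers. Then every block $P[\beta]$ is contractible. It is collapsible if all fibers over points outside the $(\dim\beta-1)$-skeleton of $K$ are collapsible.
\end{lemma}

\begin{proof}
We first show that the blocks of a filtration do not depend on $T$, up to PL homeomorphism. Let $x_i$ be the total weight that $\kappa$ puts on the barycenters of $i$-simplices, and put
\[H^i=\{x_i=\max\nolimits_j x_j\},\qquad R^i=\bigcup\nolimits_{j\ge i}H^j,\qquad P^i=\bigcup\nolimits_{\dim\sigma\le i}P_\sigma .\]
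Then $H^i$ is the disjoint union of the blocks of these barycenters, and every block is an intersection of such vertex blocks. On $R^i$ the function $\max_{j>i}x_j/x_i$ vanishes exactly on $P^i\cap R^i$, and $H^i$ is the set where it is at most $1$. Rescaling barycentric coordinates moves its positive finite level sets into one another, preserving all simplices and all $H^j\cap R^i$ with $j<i$. So $H^i$ is a regular neighborhood of $P^i\cap R^i$ in $R^i$ that meets the $P_\sigma$ and the earlier $H^j$ regularly, and $R^{i+1}$ is the closure of its complement. Now apply the uniqueness of regular neighborhoods for $i=0,1,\dots$ in turn.

We may therefore assume that $\pi$ is simplicial from $T$ to a subdivision of $K$. Then $P[\beta]=\pi^{-1}(B)$, where $B$ is the corresponding block of that subdivision. By the first paragraph $B$ is PL homeomorphic to the cone $\beta^*$, hence collapsible. It also misses the $(\dim\beta-1)$-skeleton. A PL map with contractible fibers is a homotopy equivalence, and under a PL map with collapsible fibers the preimage of a collapsible polyhedron is collapsible \cite[\S\S8, 11]{Coh67}.
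\end{proof}

The next lemma combines Cohen's theory of dual cells with the edge contractions of \cite{AP}.

\begin{lemma}\label{l:contract}
Let $K$ be $X$ or an iterated derived subdivision of $X$. Let $P$ be a subcomplex of a triangulation $T$ of size $N$ of a closed $d$-manifold $M$, and let $\pi\colon P\to K$ be a PL map such that all $\pi^{-1}(\sigma)$ are subcomplexes. Assume that either
\begin{enumerate}
\item all fibers are collapsible, or
\item $\dim P\le d-3$, all fibers are contractible, and those over points outside the $(d-6)$-skeleton are collapsible.
\end{enumerate}
Then $X$ is a subcomplex of a triangulation of $M$ of size $O(N)$.
\end{lemma}

\begin{proof}
Extend $\kappa$ to a simplicial map from $\der T$ to the cone $\der K*\infty$ by sending all remaining vertices to $\infty$. Let $M[\beta]$ be the preimage of the dual cone of $\beta$ in $\der K*\infty$. By \cite[\S5]{Coh67}, $M[\beta]$ is a PL manifold of dimension $d-\dim\beta$ with boundary $\bigcup_{\gamma\supsetneq\beta}M[\gamma]$. Moreover, for $\beta\in\der K$, both $M[\beta]$ and $P[\beta]$ collapse to the fiber $Z$ of $\kappa$ over the barycenter of $\beta$.

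We claim that $M[\beta]$ is a ball for every $\beta\in\der K$. If $P[\beta]$ is collapsible, its regular neighborhood in $M[\beta]$ is a ball which collapses to $Z$, and the claim follows from the uniqueness of regular neighborhoods. Otherwise Lemma~\ref{l:blocks} shows that we are in case (ii) and $\dim\beta\le d-6$. Then $M[\beta]$ is contractible, has dimension at least $6$, and has a spine of codimension at least $3$. Its boundary is thus simply connected, and the $h$-cobordism theorem proves the claim.

In order of decreasing $\dim\beta$, replace each of these balls by the cone over its boundary. This gives a new triangulation of $M$. It has size $O(N)$, since every point lies in a bounded number of the balls. The apices span an induced copy of $\der^2K$.

After a biased derived subdivision, which costs a constant factor, this copy is strongly induced \cite[Lemma 6]{AP}. Every contraction of a valid edge (one in no missing simplex) of a strongly induced subcomplex is valid in the ambient complex and keeps the subcomplex strongly induced \cite[Lemma 7]{AP}. It also preserves the PL type of a closed manifold \cite[Theorem 1.4]{Nev07}, and it decreases the size. Finally, $\der^2K$ arises from $X$ by edge subdivisions \cite[Proposition 3.1]{LN16}, and their inverses are valid contractions.
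\end{proof}

Theorem~\ref{t:linear} is the case in which $\pi$ is a homeomorphism.

\subsection{Odd maps}
From now on $X$, $k$, $d$ are as in Theorem~\ref{t:main}. If $d>2k$, then $X$ lies in the boundary of a cyclic $(d+1)$-polytope with $n+d+2$ vertices. So we assume $q:=2k-d\ge0$. Then
\begin{equation}\label{e:dims}
3\le k\le d-3,\qquad q\le d-6,\qquad q+2\le k,\qquad q+2+k<d .
\end{equation}

Let $Y$ be a small complex of dimension at most $2k$ whose cells are products of simplices, with a free involution $\iota$ that maps cells linearly to cells. A map $G\colon Y\to\R^d\setminus0$ is \defn{odd} if $G\iota=-G$. Its \defn{class} is the pullback to $H^{d-1}(Y;\R)$ of the generator of $H^{d-1}(\R^d\setminus 0;\Z)$. Cochains are cellular and carry the maximum norm. A cochain $z$ is \defn{equivariant} if $\iota^*z=(-1)^dz$. By averaging, the class of an odd map has an equivariant representative. Recall that $\pi_j(S^{d-1})$ is finite for $d\le j\le 2k$.

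\begin{lemma}\label{l:exp}
Assume that $Y$ admits an odd map, and let $Y_0$ be a subcomplex with $H^{d-1}(Y_0;\R)=0$. Then the class of some odd map has a representative that vanishes on $Y_0$ and has norm at most $2^L$, where $L=n^{O(1)}$.
\end{lemma}

\begin{proof}
Let $G_0$ be odd. We claim that there is a positive integer $m=m(d)$ such that, for each equivariant integer cocycle $z$, the class of $G_0$ plus $m[z]$ is again the class of an odd map.

Up to homotopy, odd maps are sections of an $S^{d-1}$-bundle over $Y/\iota$, and $G_0$ gives its fibers base points. By Freudenthal's theorem we may replace the fiber by $\Omega\Sigma S^{d-1}$, so that sections can be multiplied. Over the $d$-skeleton there is a section whose difference cocycle with $G_0$ is $z$. The obstruction to extending a section across a $(j+1)$-cell, $j\ge d$, lies in the finite group $\pi_j(S^{d-1})$. It vanishes once we raise the section to the power $|\pi_j(S^{d-1})|$. Doing this for each $j$ proves the claim.

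By Cramer's rule, the space of equivariant real cocycles has a basis of integer cocycles of norm $2^{n^{O(1)}}$. By the claim, the class of some odd map has a representative with coordinates in $[0,m]$ in this basis. Its restriction to $Y_0$ is a coboundary $\delta b$, and Cramer's rule lets us take $b$ of norm $2^{n^{O(1)}}$. Extend $b$ by zero and subtract $\delta b$.
\end{proof}

The next argument is an equivariant version of one in \cite{FW13,CDMW}.

\begin{lemma}\label{l:bounded}
If the class of an odd map $G$ on $Y$ has a representative of norm $O(1)$, then $Y$ admits a small odd PL map.
\end{lemma}

\begin{proof}
Identify each cell linearly with one of finitely many models. For every PL map from the boundary of a model to $\R^d\setminus0$, fix one PL extension in each relative homotopy class of extensions. We deform $G$ through odd maps, skeleton by skeleton, so that on one cell of each pair $\{e,\iota e\}$ it is a chosen extension. It suffices to do this so that, for given boundary values, only classes from a fixed finite list occur. Then by induction all restrictions of $G$ to cells come from a finite list independent of $Y$.

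This is automatic in dimensions other than $d-1$, where the homotopy groups are finite. Suppose the $(d-2)$-skeleton has been treated and $G$ is PL. For a $(d-1)$-cell $e$, let $w(e)$ be the integral over $G|_e$ of the normalized solid angle form. For fixed boundary values, $w(e)$ lies in a fixed coset of $\Z$ and determines the relative homotopy class. So we need to make $w$ bounded.

The cocycle $w$ is equivariant and represents the class of $G$. Thus $w=z+\delta b$ with $\|z\|=O(1)$, and by averaging we may take $z$ and $b$ equivariant. Round $b$ to an equivariant integer cochain $b'$. On each $(d-2)$-cell $e$ choose a homotopy from $G|_e$ to itself, relative to $\partial e$, of degree $-b'(e)$. Make these choices equivariantly and extend the homotopy to $Y$. This replaces $w$ by $z+\delta(b-b')$, which is bounded.
\end{proof}

\subsection{Telescopes}
Let $K=\der X$, and let $V$ be its vertex set, colored by dimension with the colors $0,\dots,k$. We identify $K$ with its cubical subdivision
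\[Q=\{t\in[0,1]^V:\ \supp t\in K,\ \max\nolimits_v t_v=1\},\]
so that $t$ lies in the open simplex $\supp t$. The cubes of $Q$ are faces of $[0,1]^V$.

Let $F$ be a second copy of $Q$, with coordinates $s_v$, cut along all hyperplanes $s_v=\half$. For a cube $\gamma$ of $F$ with interior point $s$, define a cube of $Q$ by
\[\gamma^\vee=\{t\in[0,1]^V:\ t_v=0\text{ if }s_v<\half,\quad t_v=1\text{ if }s_v>\half\}.\]
Note that $\dim\gamma+\dim\gamma^\vee\le k$.

The directions of $\gamma$ have distinct colors. Group the colors in pairs $\{0,1\}$, $\{2,3\},\dots$, with possibly one color left over. This writes $\gamma$ as a product of squares, one for each pair present, and of intervals. Call $\gamma$ \defn{thin} if there is no square factor. Thin cubes have dimension at most $\mu=\lceil(k+1)/2\rceil$.

Let $\gamma'$ be obtained from $\gamma$ by replacing each square factor with the complex $\Phi$ of Example~\ref{ex:Phi}, identifying the squares with $\square$ by their coordinates. The $\gamma'$ glue to a complex $F'$, with a PL map $\rho\colon F'\to F$ whose fibers are collapsible. Put
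\[P=\bigcup\nolimits_\gamma\gamma\times\gamma^\vee\subseteq F\times Q,\qquad P'=\bigcup\nolimits_\gamma\gamma'\times\gamma^\vee\subseteq F'\times Q .\]
Both have dimension at most $k$, and their cells are products of simplices. The map $(s,t)\mapsto(s+t)/2$ embeds $P$ in $Q$, so $P$ embeds in $\R^d$. We write $t$ for the projection to $Q$, and define
\[\pi\colon P'\to Q=K,\qquad \pi(x)_v=\max(2t_v(x)-1,\,0).\]

\begin{lemma}\label{l:pi}
The fibers of $\pi$ are collapsible.
\end{lemma}

\begin{proof}
For $t\in Q$, the union of the $\gamma$ with $t\in\gamma^\vee$ is
\[\{s\in F:\ s_v\le\half\text{ if }t_v<1,\quad s_v\ge\half\text{ if }t_v>0\}.\]
This is a union of cubes with a common vertex, namely the center of the smallest cube of $Q$ containing $t$. So it is collapsible. The fibers of the map $t\mapsto\max(2t-1,0)$ from $Q$ to $Q$ are likewise unions of cubes with a common vertex. Now apply \cite[\S8]{Coh67} twice, first to $\rho$ and then to $t\colon P'\to Q$.
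\end{proof}

Let $Y\subseteq P\times P$ and $Y'\subseteq P'\times P'$ be the subcomplexes of pairs $(x,y)$ with $|t_v(x)-t_v(y)|=1$ for some $v$. Exchanging $x$ and $y$ is a free involution of both.

\begin{lemma}\label{l:odd}
For a suitable $L=n^{O(1)}$, the complex $Y'$ admits a small odd PL map.
\end{lemma}

\begin{proof}
Let $Y_0$ be the part of $Y$ lying over products $\gamma_1\times\gamma_2$ of thin cubes. We first show that $H^{d-1}(Y_0;\R)=0$. The fiber of $Y_0$ over an interior point of $\gamma_1\times\gamma_2$ is
\[\{(t,t')\in\gamma_1^\vee\times\gamma_2^\vee:\ \|t-t'\|_\infty=1\}.\]
If the two cubes $\gamma_i^\vee$ are disjoint, this is their whole product. Otherwise $t-t'$ maps it, with convex fibers, onto the unit sphere of a convex cone, and this cone is a linear space only if $\gamma_1^\vee=\gamma_2^\vee$. So the fiber is contractible or has the homotopy type of a sphere of dimension $\dim\gamma_2^\vee-1$. Filtering by $\dim(\gamma_1\times\gamma_2)$, we see that $Y_0$ has no cohomology above degree
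\[\max(2\mu,\ \mu+k-1)=\mu+k-1\le d-2 .\]
Here we used $k\ge3$ and $2d\ge3k+3$.

An embedding $\varphi$ of $P$ gives the odd map $\varphi(x)-\varphi(y)$ on $Y$. Take an odd map $G$, a cocycle $w$ and a number $L$ as in Lemma~\ref{l:exp}. Since $Y$ does not depend on $\Phi$, we can use this $L$ in Example~\ref{ex:Phi}.

There is a real $1$-cochain $\eta$ on $\Phi$ with $\eta(C_0)=1$, $\|\eta\|=O(1)$ and $\|\delta\eta\|\le2^{-L}$. Indeed, give the suitably oriented edges of $C_0$ the value $\frac14$, and those of $C_i$ the value $2^{-i-1}$ for $i\ge1$. Extend to the annulus by a fixed cocycle, to the M\"obius bands by multiples of a fixed cocycle, and to the cone by zero.

Define a chain map $\lambda\colon C_*(\Phi;\R)\to C_*(\square;\R)$ as follows. It fixes the vertices of $C_0$ and sends all others to one corner. It sends an edge $e$ to the unique $1$-chain in $C_0$ with boundary $\lambda(\partial e)$ on which $\eta$ takes the value $\eta(e)$. It sends a triangle $\tau$ to $\delta\eta(\tau)\cdot\square$.

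As $\lambda$ is the identity on $C_0$, its tensor products with itself and with identity maps combine to a chain map $\Lambda\colon C_*(Y';\R)\to C_*(Y;\R)$. By the acyclic carrier theorem, $\Lambda$ agrees in homology with the projection $Y'\to Y$. It sends each cell to a combination of $O(1)$ cells. Any of these that is not in $Y_0$ has a square factor, and so has coefficient $O(2^{-L})$. Hence $\|\Lambda^*w\|=O(1)$, and Lemma~\ref{l:bounded} applies to the pullback of $G$.
\end{proof}

We fix this $L$, so that $P'$ is small.

\subsection{Removal of singularities}
To turn the odd map into a map of $P'$, we replace one coordinate at a time. This is the method of Gromov and Eliashberg \cite[\S2.1]{Gro86}. What matters here is that it takes only $d$ steps.

\begin{lemma}\label{l:removal}
There is a small PL map $f\colon P'\to\R^d$ with $f(x)\ne f(y)$ for all $(x,y)\in Y'$.
\end{lemma}

\begin{proof}
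Let $G=(G_1,\dots,G_d)$ be a small odd PL map on $Y'$. Assume inductively that $G_j(x,y)=f_j(x)-f_j(y)$ for $j<i$, with small PL functions $f_j$. Choose a small subdivision $T$ of the barycentric subdivision of $P'$ on which these $f_j$ are linear. No simplex of $T$ contains both points of a pair in $Y'$. Choose also a small invariant triangulation $S$ of $Y'$ on which the $G_j$, $j>i$, are linear. Perturb generically the values of the $f_j$, $j<i$, at the vertices of $T$, and those of the $G_j$, $j>i$, at the vertices of $S$, keeping $G$ odd and nowhere zero.

Let $\Sigma$ be the common zero set of the $G_j$, $j\ne i$. We claim that the first projection $p\colon\Sigma\to P'$ is injective. Let $(x,y),(x,z)\in Y'$ with $y\ne z$. The functionals $f_j(x)-f_j(y)$ and $f_j(x)-f_j(z)$ are independent: otherwise the barycentric coordinate vectors of $x,y,z$ would be collinear, which puts the three points in one simplex. The functionals $G_j(x,y)$ and $G_j(x,z)$, $j>i$, are independent because $(x,z)$ is neither $(x,y)$ nor $(y,x)$. So asking both pairs to lie in $\Sigma$ imposes $2(d-1)>3k$ conditions, and the claim follows by general position.

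The sign of $G_i$ splits $\Sigma$ into two small compact polyhedra $\Sigma_\pm$, which the involution exchanges. The sets $p(\Sigma_\pm)$ are disjoint, so some small PL function $f_i$ equals $\pm1$ on $p(\Sigma_\pm)$. Then $f_i(x)-f_i(y)=\pm2$ on $\Sigma_\pm$, and we may replace $G_i$ by this function.
\end{proof}

\subsection{Sliding}
The map $f$ still has double points. We move them until they respect the filtration given by $\pi$.

\begin{lemma}\label{l:slide}
There is a small continuous map $g\colon P'\to\R^d$ such that
\begin{enumerate}
\item $g$ is injective on each simplex of some small semialgebraic triangulation of $P'$,
\item the points with more than one preimage form a set of dimension at most $q$,
\item if $g(x)=g(y)$, then $\pi(x)$ and $\pi(y)$ lie in the same open simplex of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|r|<\half$ let $\psi_r$ be the increasing homeomorphism of $[0,1]$ that sends $\half+r$ to $\half$ and is linear on both sides of this point. For $a,b\in[0,1]$ with $|a-b|<1$, put $\phi(a,b)=\psi_{(a-b)/2}(a)$. Explicitly, $\phi(a,b)=a/(1+a-b)$ if $a+b\le1$, and $\phi(1-a,1-b)=1-\phi(a,b)$. Thus $\phi$ is strictly increasing in $a$, and
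\begin{equation}\label{e:phi}
\begin{aligned}
\phi(a,b)>\half&\iff a+b>1,\\
\phi(a,b)=\phi(b,a)&\iff b\in\{a,1-a\}.
\end{aligned}
\end{equation}
For $(x,y)\notin Y'$, let $p_i(x,y)\in P'$ be obtained from $x$ by replacing $t_v(x)$ with $\phi(t_v(x),t_v(y))$ for all $v$ of color less than $i$. The map $p_i$ is continuous, it is injective in $x$ for fixed $y$, and $p_i(x,x)=x$.

A \defn{$v$-line} is a segment in $P'$ on which $t_v$ runs through $[0,1]$ while all other coordinates, including the one in $F'$, are constant. The $v$-lines form a subcomplex $Z_v\times[0,1]$ that contains the open set $\{0<t_v<1\}$.

Let $f$ be given by Lemma~\ref{l:removal}. We may assume that it is linear on a small triangulation $T$ and maps the vertices to points in general position. Two simplices with a common $q$-face have at most $2k+1-q=d+1$ vertices together. So $f$ is injective, hence bi-Lipschitz, on each simplex and on the star of each $q$-simplex. Add to $f$ a generic polynomial map of degree $3$, so close to zero that these properties and the conclusion of Lemma~\ref{l:removal} persist.

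Let $E=\{(x,y): x\ne y,\ f(x)=f(y)\}$. By general position $\dim E\le q$. Since $f$ is locally injective outside the $(q-1)$-skeleton $B$ of $T$, the closure $\overline E$ differs from $E$ only by pairs $(x,x)$ with $x\in B$.

\smallskip
\emph{Claim.} If $(x,y)\in E$, then a $v$-line through $p_i(x,y)$ contains no point $p_i(x',y')$ with $(x',y')\in\overline E\setminus\{(x,y)\}$.
\smallskip

Cubic polynomials take arbitrary values on any four points, so we only have to count dimensions.
\begin{itemize}
\item If $x'=y'\in B$, then $p_i(x,y)$ lies in a fixed set of dimension at most $q$. So $(x,y)$ lies in a fixed set of dimension at most $q+k<d$.
\item If $(x',y')=(y,x)$, then by \eqref{e:phi} the point $y$ is determined by $x$ and $t_v(y)$ up to finitely many choices. So $(x,y)$ lies in a fixed set of dimension at most $k+1<d$.
\item Otherwise the two pairs impose $2d$ independent conditions. The quadruple is determined by $x$, $y$, $y'$ and a point on the line, so it lies in a fixed set of dimension at most $3k+1<2d$.
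\end{itemize}
This proves the claim.

We now construct small homeomorphisms $h_i$ of $P'$ with $h_i(x)=p_i(x,y)$ for all $(x,y)\in E$, starting with the identity $h_0$. Let $v$ have color $i$. If the line over $z\in Z_v$ contains $p_i(x,y)$ for some $(x,y)\in\overline E$, put $r(z)=(t_v(x)-t_v(y))/2$. By the claim, $r$ is well defined. Its graph is compact, so it is continuous, and $|r|<\half$ because $\overline E$ misses $Y'$. Extend $r$ to $Z_v$ by Lemma~\ref{l:tools}(iii), and apply $\psi_{r(z)}$ on the line over $z$. This is a homeomorphism of $P'$ that moves only points with $0<t_v<1$. These sets are disjoint for different $v$ of color $i$, so we can perform all the moves at once. They send $p_i(x,y)$ to $p_{i+1}(x,y)$, and composing with $h_i$ gives $h_{i+1}$.

Put $g=f\circ h_{k+1}^{-1}$. Then (i) and (ii) hold. By \eqref{e:phi}, two points with the same image have the same set $\{v:t_v>\half\}$, which is (iii).
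\end{proof}

\subsection{Filling}
Instead of removing the double points, we attach cells to kill the homotopy they create, as in Stallings' embedding up to homotopy type \cite{Sta65}.

\begin{lemma}\label{l:fill}
Let $j\ge2$, and let $Z$ be a small simplicial complex with $H^i(Z;\Z)=0$ for all $i>j$. Then $Z$ can be enlarged to a small contractible complex by adding simplices of dimension at most $j+1$.
\end{lemma}

\begin{proof}
Cone off the $(j-1)$-skeleton from a new vertex $o$. The result is $(j-1)$-connected. Its only reduced homology is $C_j(Z)/B_j(Z)$, in degree $j$, and this group is free because $H_j(Z)$ is. The Smith normal form is computable in polynomial time together with its transformation matrices \cite{KB79}. So the group has a basis represented by chains with coefficients of absolute value $2^{n^{O(1)}}$.

For each $j$-simplex $\sigma$ of $Z$, attach to the sphere $\partial(o*\sigma)$ a telescope of $n^{O(1)}$ maps $S^j\to S^j$ of degree $2$. This does not change the homotopy type, and it provides spheres of bounded size that represent $\sigma,2\sigma,4\sigma,\dots$ Writing the coefficients in binary, we represent each basis element by a connected sum of $n^{O(1)}$ such spheres, and so by a small simplicial map from a $j$-sphere. Attach $(j+1)$-cells along these maps. The result is simply connected and acyclic.
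\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $g$ be given by Lemma~\ref{l:slide}, and put $W=g(P')$. By property (iii), the sets $W_\sigma=g(\pi^{-1}\sigma)$ form a $K$-filtration, and $g^{-1}(W_\sigma)=\pi^{-1}(\sigma)$.

Refine the triangulation in (i) so that the cells of $P'$, cut along all hyperplanes $t_v=\half$, are subcomplexes. Triangulate $W$ so that the images of all its simplices, and the closure of the set in (ii), are subcomplexes. Pull this back to $P'$ simplex by simplex and pass to derived subdivisions. Now $g$ is a nondegenerate simplicial map of small complexes, and $P'[\beta]=g^{-1}(W[\beta])$ for all $\beta\in\der K$.

By Lemmata \ref{l:tools}(iv), \ref{l:blocks} and \ref{l:pi}, each $P'[\beta]$ is collapsible. The block $W[\beta]$ arises from it by identifications inside a subcomplex of dimension at most $q-\dim\beta$. Comparing the long exact sequences of the two pairs gives
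\begin{equation}\label{e:cd}
H^i(W[\beta];\Z)=0\qquad\text{for all positive } i>q+1-\dim\beta .
\end{equation}

We enlarge the blocks to small contractible complexes $W^+[\beta]$, in order of decreasing $\dim\beta$. We require that $W^+[\beta]\supseteq W^+[\gamma]$ for $\beta\subseteq\gamma$, and that the simplices of $W^+[\beta]\setminus W[\beta]$ have dimension at most $q+2-\dim\beta$.
\begin{itemize}
\item If $\dim\beta>q$, then $W[\beta]\cong P'[\beta]$ is collapsible, and we add nothing.
\item If $\dim\beta=q$, then only finitely many points are identified. So $W[\beta]$ has the homotopy type of a wedge of circles, represented by images of simple edge paths. We attach disks along them.
\item If $\dim\beta<q$, we apply Lemma~\ref{l:fill} to $W[\beta]\cup\bigcup_{\gamma\supsetneq\beta}W^+[\gamma]$ with $j=q+1-\dim\beta$. The hypothesis holds by \eqref{e:cd}, since the simplices added earlier have dimension at most $j$.
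\end{itemize}
There are at most $k+1$ rounds, so all complexes remain small. Put
\[\widehat W=\bigcup\nolimits_\beta W[\beta]\times\beta\ \subseteq\ \widehat W^+=\bigcup\nolimits_\beta W^+[\beta]\times\beta .\]
The cells of $\widehat W^+\setminus\widehat W$ have dimension at most $q+2$, and $\dim\widehat W^+\le k\le d-3$. The projection $\widehat W^+\to\der K$ has fiber $W^+[\beta]$ over each interior point of $\beta$. Since $q\le d-6$, it satisfies condition (ii) of Lemma~\ref{l:contract}.

It remains to embed $\widehat W^+$. Write a point $x\in W$ as $\sum_v s_vx_v$, where $s=\kappa(x)$, the index $v$ runs over the vertices of $\der K$, and $\kappa(x_v)=v$. Map $(x,u)\in\widehat W$ to $\sum_v\half(s_v+u_v)x_v\in W$. This map is injective. Indeed, $u$ is supported where $s$ is maximal, so $s$ is recovered from $s+u$ by truncating at the unique level that makes the coordinates sum to $1$. We get a small embedding of $\widehat W$ in $\R^d$. Extend it to a small continuous map $e$ on $\widehat W^+$, and consider
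\[y\longmapsto e(y)+\dist(y,\widehat W)\,A(y)\]
for a generic affine map $A$. Since $q+2+k<d$, this is an embedding by general position.

By Lemma~\ref{l:tools}(ii) and (iv), the sphere $S^d=\R^d\cup\infty$ has a small PL triangulation in which the images of all cells of $\widehat W^+$ are subcomplexes, and their union is PL homeomorphic to $\widehat W^+$ cell by cell. Lemma~\ref{l:contract} finishes the proof.
\end{proof}

\section{The lower bound}

A triangulation of size $N$ can carry linking numbers of size $2^{O(N)}$ only. We force doubly exponential ones by repeated squaring. The idea of imposing quadratic equations on linking numbers is due to Filakovsk\'y, Wagner and Zhechev \cite{FWZ}. Their argument needs a certain linking number to be $\pm1$, which is a gap \cite{KS20}. Our equations are homogeneous, so we only need it to be nonzero.

Throughout this section $(l,m)$ is either $(1,3)$, or $(l,2l)$ with $l\ge2$, and $d=l+m+1$.

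\subsection{Linking numbers}
We start from a complex of Segal and Spie\.z; see also \cite{KS20}.

\begin{lemma}[{\cite[Lemmas 1.1 and 1.4]{SS92}}]\label{l:SS}
There is an $m$-complex $\Gamma$, with an $(l+1)$-dimensional facet $\Delta$ and an $m$-sphere $\Sigma$ disjoint from $\Delta$, such that:
\begin{enumerate}
\item $\Gamma$ has a PL map to $\R^d$ whose only double point is a transverse crossing of the interiors of $\Delta$ and of a facet of $\Sigma$;
\item under every PL map $\Gamma\setminus\operatorname{int}\Delta\to\R^d$ that keeps disjoint simplices disjoint, $\partial\Delta$ and $\Sigma$ have odd linking number.
\end{enumerate}
\end{lemma}

Let $R=(S^l\times S^l)\#(S^l\times S^l)$, with standard $l$-spheres $A,B$ and $A',B'$ oriented so that $A\cdot B=1$ and $A'\cdot B'=-1$. Our equations come from the Arnold relation, whose role as an embedding obstruction is studied in \cite{AK23}.

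\begin{lemma}\label{l:arnold}
Map two $m$-spheres and $R$ to $\R^d$ with pairwise disjoint images. Let $\alpha_1,\alpha_2\in H^l(R)$ be given by linking with the two spheres. If $\alpha_1(B)=\alpha_1(B')=0$, then $\alpha_1(A)\alpha_2(B)=\alpha_1(A')\alpha_2(B')$.
\end{lemma}

\begin{proof}
We have a map from $S^m\times S^m\times R$ to the space of triples of distinct points in $\R^d$. So the Gauss classes $\omega_{ij}$, of degree $d-1$, satisfy the Arnold relation $\omega_{12}\omega_{23}+\omega_{23}\omega_{31}+\omega_{31}\omega_{12}=0$. Since $m<d-1<2m$, we have $\omega_{12}=0$. Since $d-1>2l$, the class $\omega_{i3}$ is, up to sign, the product of $\alpha_i$ with the top class of the $i$-th sphere. Hence $\alpha_1\alpha_2=0$. Evaluate this on $R$.
\end{proof}

\subsection{The construction}
Take two disjoint copies $\Gamma_1,\Gamma_2\subset\R^d$ of the image in Lemma~\ref{l:SS}(i), with parts $\Sigma_i$, $\Delta_i$ and double points $o_i$. Let $A_0\subset\Delta_1$ and $B_0\subset\Delta_2$ be little $l$-spheres around $o_1$ and $o_2$. Let $U$ be the complement of the images of the two copies of $\Gamma\setminus\operatorname{int}\Delta$, and let $a,b\in\pi_l(U)$ be the classes of $A_0,B_0$.

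If $l=1$ we make two finger moves. Take a little $3$-sphere that crosses the facet of $\Sigma_1$ containing $o_1$ transversally in a circle, and tube it to this same facet along an arc representing $b$. The linking torus at a point of the circle shows that $a$ now commutes with $b^{-1}ab$. Modify $\Sigma_2$ likewise, so that $b$ commutes with $a^{-1}ba$. We keep the old names for the modified objects. The commutator $[a,b]$ now commutes with $a$ and $b$, and therefore
\begin{equation}\label{e:heis}
[a^x,b^y]=[a,b]^{xy}\quad\text{in }\pi_1(U).
\end{equation}

For $r\ge1$, the abstract complex $X_r$ consists of $\Gamma_1\sqcup\Gamma_2$ together with:
\begin{itemize}
\item new $l$-spheres $A_i,B_i$ and cones $o_1*A_i$ and $o_2*B_i$, for $1\le i\le r$;
\item mapping cylinders of maps $A_1\to A_0$ and $B_1\to B_0$ of degree $2$;
\item for $1\le i<r$, two copies of $R$, whose spheres $(A,B,A',B')$ are joined by cylinders to $(A_{i+1},B_0,A_i,B_i)$ and to $(A_0,B_{i+1},A_i,B_i)$, respectively.
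\end{itemize}
It has dimension $m$, and we fix a triangulation of size $O(r)$. Put $z_0=1$ and $z_i=2^{2^{i-1}}$ for $i\ge1$.

\begin{lemma}\label{l:embeds}
The complex $X_r$ embeds piecewise linearly in $\R^d$.
\end{lemma}

\begin{proof}
Place $A_i$ on a little $(d-1)$-sphere around $o_1$ so that it represents $z_ia$, and cone it to $o_1$. Place $B_i$ in the same way in the class $z_ib$. All cones and cylinders have dimension $l+1$, and $2(l+1)<d$. So general position removes the intersections among them and with the $\Delta_i$.

If $l=1$, the same holds for the surfaces $R$, and we only need to map the surfaces and cylinders to $U$. This is possible by \eqref{e:heis}, since the defining relation of $\pi_1(R)$ is $[A,B]=[A',B']$.

Let $l\ge2$, so that $U$ is simply connected. Consider a copy of $R$ of the first kind; the second kind is symmetric. With $z=z_i$, its four spheres must represent $(z^2a,b,za,zb)$. Embed $S^l\vee S^l$ generically in $U$, in the classes $za$ and $b$. It has a thin neighborhood $H\times D^{l}$, where $H$ is the boundary connected sum of two copies of $S^l\times D^{l+1}$. Identify $R$ with $\partial H\times0$ so that its four spheres represent $(0,b,za,0)$. By sliding a handle $z$ times we obtain a PL homeomorphism of $R$ that acts on homology by
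\[(A,B,A',B')\longmapsto(A+zA',\,B,\,A',\,B'+zB).\]
Precomposing with it gives the required classes.

Choose the neighborhoods for the different copies of $R$ disjoint. Each cylinder leaves its copy of $R$ along a radius of $D^l$ and then follows a homotopy in $U$. These homotopies, and those giving the two mapping cylinders, miss the wedges by general position. So they can be pushed out of the neighborhoods, and they miss all copies of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $T$ be a triangulation of $S^d$ of size $N$ containing $X_r$. Let $x_i$ be the linking number of $A_i$ with $\Sigma_1$, and $y_i$ that of $B_i$ with $\Sigma_2$. Because of the cones, $A_i$ does not link $\Sigma_2$, and $B_i$ does not link $\Sigma_1$. By Lemma~\ref{l:SS}(ii), $x_0$ and $y_0$ are odd. This also holds for $l=1$, since each finger move only identifies points within one facet. The mapping cylinders and Lemma~\ref{l:arnold} give
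\[x_1=2x_0,\qquad y_1=2y_0,\qquad x_{i+1}y_0=x_iy_i=x_0y_{i+1}\quad(1\le i<r).\]
Hence $x_i=z_ix_0$ and $y_i=z_iy_0$ for all $i$.

Let $T'$ be the subcomplex of $\der T$ induced on the vertices outside $\Sigma_1$. It is a deformation retract of $S^d\setminus\Sigma_1$, so linking with $\Sigma_1$ identifies $H_l(T';\R)$ with $\R$. Thus $z_r$ is the only real number $z$ for which
\[zA_0+\partial u=A_r\]
has a solution $u\in C_{l+1}(T';\R)$. The boundary matrix has $O(N)$ columns, each with $l+2$ nonzero entries $\pm1$. Cramer's rule and Hadamard's inequality give $z_r\le2^{O(N)}$, so $N=\Omega(2^r)$. This proves the theorem for $(k,d)=(3,5)$, and for $(k,d)=(2l,3l+1)$ with $l\ge2$.

If the theorem holds for $(k,d)$, then it holds for $(k+1,d)$. It also holds for $(k+1,d+1)$: the cone over $X$ embeds in $S^{d+1}$, and in any triangulation containing it, the link of the apex is a $d$-sphere containing $X$. These two operations lead from the pairs above to all $(k,d)$ with $d\ge5$ and $2d<3k+3$.
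\end{proof}

\end{document}
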